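\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\id}{id}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}

\title[Series-parallel bases for Dowling geometries]{Series-parallel bases for the intersection cohomology of Dowling geometries}
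\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Larson showed that the intersection cohomology Betti numbers of a Dowling geometry count group-labeled quasi series-parallel matroids. They raised the problem of constructing a basis indexed by these objects, which was open even for braid matroids. We construct such a basis for every finite group. It is equivariant, it contains the classes of the flats, and it realizes contraction, deletion, and parallel extension by natural maps. We also construct an action of the graded M\"obius algebra of the partition lattice on the integer span of series-parallel networks. With it we describe the intersection cohomology of each Dowling geometry as a module over the graded M\"obius algebra of the preceding one.
\end{abstract}

\maketitle

\section{Introduction}

Elias, Proudfoot, and Wakefield \cite{EPW} attached to each loopless matroid $\M$ a polynomial $P_\M(t)$ modeled on the Kazhdan--Lusztig polynomials of Coxeter groups. Together with the $Z$-polynomial of Proudfoot, Xu, and Young \cite{PXY}, it is determined by three requirements:
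\begin{enumerate}[\normalfont(i)]
\item $P_\M(t)=1$ in rank zero;
\item $\deg P_\M(t)<\frac12\rk(\M)$ in positive rank;
\item the sum over flats $Z_\M(t)=\sum_F t^{\rk F}P_{\M/F}(t)$ satisfies $Z_\M(t)=t^{\rk(\M)}Z_\M(t^{-1})$.
\end{enumerate}

Both polynomials record dimensions. Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} constructed the \emph{intersection cohomology} $\IH(\M)$, a module over the graded M\"obius algebra $\H(\M)$. Its Poincar\'e polynomial is $Z_\M(t)$. The Poincar\'e polynomial of its \emph{stalk} $\IH(\M)/\mm\IH(\M)$ is $P_\M(t)$, where $\mm$ is the ideal of elements of positive degree. The module was first defined as a summand of the augmented Chow ring, and it has since been characterized intrinsically \cite{parity}. Neither description singles out a basis.

For the braid matroid $\K_{n+1}$, Ferroni and Larson \cite{FL1} found that the coefficients of $Z_\M(t)$ count quasi series-parallel matroids on $[n]$, and that those of $P_\M(t)$ count the simple ones. In \cite{FL2} they extended this, equivariantly, to the Dowling geometry $\Q_n(G)$ of any finite group $G$, using matroids labeled by $G$. Both proofs verify the defining recursion, and they attach no cohomology class to a quasi series-parallel matroid.

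The problem of finding such classes, forming a basis of $\IH(\Q_n(G))$, is raised in \cite[Section~5.3]{FL2}, where several attempts for braid matroids are reported. One of them, due to Huh, regards a quasi series-parallel matroid as a flat of the binary projective geometry. It meets the difficulty that the span of these flats is not a submodule for $n\ge7$.

\subsection*{Main results}

The goal of this paper is to construct a basis indexed by labeled quasi series-parallel matroids, and to show how series and parallel composition enter the module structure.

Fix a finite group $G$ of order $q$. For a finite set $E$, let $\cL_E$ be the Dowling lattice \cite{Dowling}. An element of $\cL_E$ consists of a subset of $E$, called the \emph{zero set}, a partition of its complement into blocks, and a $G$-valued function on each block, taken up to left multiplication. One moves up by merging blocks or moving blocks into the zero set. The rank of a flat is $|E|$ minus its number of blocks, and $\cL_{[n]}$ is the lattice of flats of $\Q_n(G)$. We write $\H(E)$ and $\IH(E)$ for the graded M\"obius algebra and the intersection cohomology of $\cL_E$, and $y_F\in\H(E)$ for the class of a flat $F$. The atom with zero set $\{i\}$ is denoted by $b_i$, and $y_i=y_{b_i}$.

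A matroid is \emph{quasi series-parallel} if it has no minor $\K_4$ or $\mathsf U_{2,4}$. Let $\cA(E)$ be the set of quasi series-parallel matroids on $E$ equipped with a labeling $E\to G$, taken up to left multiplication on each connected component. Minors and duals inherit the labeling. Each $\N\in\cA(E)$ determines a flat $\fl(\N)\in\cL_E$: its zero set is the set of loops, and its blocks are the labeled parallel classes.

For $A\subseteq E$, adding singleton blocks makes $\cL_A$ a lower interval of $\cL_E$. We will see that there is a unique degree-preserving $\H(A)$-linear map $\kappa\colon\IH(A)\to\IH(E)$ with $\kappa(1)=1$. When $A=E\setminus i$ we call it $\kappa_i$, and we let $d_i\colon\IH(E)\to\IH(E\setminus i)$ be its adjoint for the Poincar\'e pairings. These maps play the roles of pullback and pushforward along the projection that forgets the $i$th coordinate.

\begin{theorem}\label{thm:basis}
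For every finite set $E$ there is a canonical basis $\{\xi_\N:\N\in\cA(E)\}$ of $\IH(E)$, with $\deg\xi_\N=|E|-\rk(\N)$, such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item \emph{Symmetry.} The assignment $\N\mapsto\xi_\N$ commutes with bijections of ground sets, right multiplication of labels, and automorphisms of $G$.
\item \emph{Contraction.} If $i$ is a loop of $\N$, then $y_i\xi_\N=0$. Otherwise $y_i\xi_\N=\xi_{\N'}$, where $\N'$ is $\N/i$ with $i$ added as a loop.
\item \emph{Deletion.} If $i$ is a coloop of $\N$, then $d_i\xi_\N=0$ and $\xi_\N=\kappa_i\xi_{\N\setminus i}$. Otherwise $d_i\xi_\N=\xi_{\N\setminus i}$.
\item \emph{Parallel extension.} Let $F$ be a flat, and let $T$ consist of one element from each of its blocks. If $\fl(\N)\ge F$, then $\xi_\N=y_F\,\kappa(\xi_{\N|T})$. These classes form a basis of $y_F\IH(E)$, and $y_F$ is one of them.
\item \emph{Stalk.} The classes of the simple matroids give a basis of $\IH(E)/\mm\IH(E)$.
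\end{enumerate}
\end{theorem}

Here ``canonical'' means that the construction involves no choice of orderings, representatives, or lifts. Taking characters in (i) and (v) recovers the main theorem of \cite{FL2}, which our proof does not use. The other properties tie each class to the matroid that indexes it. For instance, (ii) gives
\[
\Big\langle\prod_{i\in S}y_i,\ \xi_\N\Big\rangle=\begin{cases}1&\text{if $S$ is a basis of $\N$,}\\0&\text{otherwise,}\end{cases}
\]
so the underlying matroid of $\N$ can be read off from the intersection numbers of $\xi_\N$. For $n\ge3$ and $G$ not cyclic, the matroid $\Q_n(G)$ is not realizable over any field \cite{Dowling}.

Our second result concerns the action of the other atoms. Let $U(B)$ be the free abelian group on the series-parallel networks with edge set $B$. In Theorem~\ref{thm:networks} we make $U(B)$ a module over the graded M\"obius algebra of the partition lattice $\Pi_B$. The action is characterized by requiring that parallel composition and series decomposition be linear, together with a normalization. Its structure constants are integers, and its construction uses no Hodge theory.

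A nonempty subset $B\subseteq E$ and a function $f\colon B\to G$ define a flat $K$ with the single block $B$, and $[\hat0,K]\cong\cL_{E\setminus B}\times\Pi_B$. Thus $\IH(E\setminus B)\otimes U(B)$ is an $\H(E)$-module, on which $y_F$ acts by zero unless $F\le K$.

\begin{theorem}\label{thm:module}
Let $x\notin E$. There is an isomorphism of graded $\H(E)$-modules
\[
\IH(E\cup x)\ \cong\ \IH(E)\ \oplus\ \IH(E)[-1]\ \oplus\bigoplus_{\substack{\emptyset\ne B\subseteq E\\ f\colon B\to G}}\big(\IH(E\setminus B)\otimes U(B)\big)[-1],
\]
which is equivariant for $(G\wr\mathfrak S_E)\rtimes\operatorname{Aut}(G)$. Here $[-1]$ raises degrees by one.
\end{theorem}

The summands correspond to the cases in which $x$ is a coloop, $x$ is a loop, or the component of $x$ is $B\cup x$. So the right side has a second basis indexed by $\cA(E\cup x)$, in which the action on the component of $x$ is computed by a recursion on networks. We do not claim that the two bases agree, and we do not obtain closed formulas for all the structure constants of either; see Section~\ref{ssec:remaining}.

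\section{Background}

We follow Oxley \cite{Oxley} for matroid terminology. Two flats $F,K$ are \emph{independent} if $\rk(F\vee K)=\rk F+\rk K$.

\subsection{Intersection cohomology}

Let $\cL$ be a geometric lattice of rank $n$. The algebra $\H(\cL)$ has a $\QQ$-basis $\{y_F\}$ with $\deg y_F=\rk F$. The product $y_Fy_K$ is $y_{F\vee K}$ if $F$ and $K$ are independent, and is zero otherwise. The module $\IH(\cL)$ contains $\H(\cL)$, is nonnegatively graded, and is spanned by $1$ in degree zero.

\begin{theorem}[{\cite[Sections 1.2 and 6]{BHMPW}}]\label{thm:IH}
The following hold.
\begin{enumerate}[\normalfont(a)]
\item There is a nondegenerate symmetric $\H(\cL)$-invariant pairing on $\IH(\cL)$, matching degrees $k$ and $n-k$, with $\langle1,y_{\hat1}\rangle=1$.
\item Let $\ell$ be the sum of the $y_e$ over all atoms $e$. For $k\le n/2$, the map $\ell^{n-2k}\colon\IH^k\to\IH^{n-k}$ is an isomorphism, and $(-1)^k\langle\ell^{n-2k}a,b\rangle$ is positive definite on the kernel of $\ell^{n-2k+1}$ in $\IH^k$.
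\item Every degree-preserving endomorphism of the module $\IH(\cL)$ is a scalar.
\item For each flat $F$ we have $y_F\IH(\cL)\cong\IH([F,\hat1])[-\rk F]$, where $y_J$ acts on the right side as $y_{J\vee F}$ if $J$ and $F$ are independent, and as zero otherwise.
\item The Poincar\'e polynomials of $\IH(\cL)$ and $\IH(\cL)/\mm\IH(\cL)$ are the $Z$-polynomial and the Kazhdan--Lusztig polynomial.
\end{enumerate}
\end{theorem}

By (c), an isomorphism of lattices induces a unique compatible isomorphism of intersection cohomology modules fixing $1$.

For each flat $K$, choose a homogeneous subset $\cB_K\subseteq y_K\IH(\cL)$ which lifts a basis of $y_K\IH(\cL)/\mm y_K\IH(\cL)$. Then, for every $F$,
\begin{equation}\label{eq:adapted}
\bigsqcup_{K\ge F}\cB_K\quad\text{is a basis of }y_F\IH(\cL).
\end{equation}
Indeed, this family spans by descending induction on $F$. It has the correct size by (d), (e), and the definition of the $Z$-polynomial.

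\subsection{Systems}

It is convenient to work with all the spaces $y_F\IH(\cL)$ at once. The notions below are a variant of the pure modules of \cite{parity}, and Lemma~\ref{lem:extend} is a version of the standard uniqueness argument for such objects. We include proofs because we need an equivariant statement.

\begin{definition}
A \emph{system} $X$ on $\cL$ consists of graded free modules $X_F$ of finite rank over $\Z$ or $\QQ$, together with maps $\rho_{F\to K}\colon X_F\to X_K$ of degree $0$ and $\gamma_{K\to F}\colon X_K\to X_F$ of degree $\rk K-\rk F$, for $F\le K$. Both families are functorial, and for $J,K\ge F$ we require
\begin{equation}\label{eq:mackey}
\rho_{F\to K}\gamma_{J\to F}=\begin{cases}\gamma_{J\vee K\to K}\,\rho_{J\to J\vee K}&\text{if }\rk J+\rk K=\rk F+\rk(J\vee K),\\0&\text{otherwise.}\end{cases}
\end{equation}
The system is \emph{free} if there are homogeneous subsets $\cB_K\subseteq X_K$ such that the elements $\gamma_{K\to F}(b)$, for $K\ge F$ and $b\in\cB_K$, form a basis of $X_F$ for every $F$. It is \emph{flabby} if each $X_F$ surjects onto the module $\varprojlim_{K>F}X_K$ of $\rho$-compatible families.
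\end{definition}

By \eqref{eq:mackey}, the formula $y_F=\gamma_{F\to\hat0}\rho_{\hat0\to F}$ makes $X_{\hat0}$ a module over the graded M\"obius algebra. Conversely, a module $X$ gives a system with $X_F=y_FX[\rk F]$, in which $\gamma$ is the inclusion and $\rho_{F\to K}(y_Fa)=y_Ka$.

For the rest of this subsection we work over $\QQ$. Let $X_F^\circ\subseteq X_F$ be the common kernel of the maps $\rho_{F\to K}$ with $K>F$. Building a compatible family one flat at a time from the top shows that $\dim\varprojlim_{K>F}X_K\le\sum_{K>F}\dim X_K^\circ$, with equality if $X$ is flabby. Therefore $X$ is flabby if and only if
\begin{equation}\label{eq:flabby}
\dim X_F=\sum_{K\ge F}\dim X_K^\circ\quad\text{for all }F.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $X$ and $Y$ be free and flabby systems over $\QQ$.
\begin{enumerate}[\normalfont(a)]
\item Every degree-preserving map $X_{\hat1}\to Y_{\hat1}$ extends to a morphism of systems.
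\item Suppose that a finite group $\Gamma$ acts compatibly on $\cL$, $X$, and $Y$, and that $X_F\cong Y_F$ as graded representations of the stabilizer $\Gamma_F$ for all $F$. Then $X$ and $Y$ are equivariantly isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a morphism $u$ has been defined on all flats $K>F$. Put $X_F'=\sum_{K>F}\gamma(X_K)$, and define $Y'_F$ likewise. By freeness there is a unique map $u\colon X_F'\to Y_F'$ commuting with $\gamma$. It commutes with $\rho$ by \eqref{eq:mackey}. Since $Y$ is flabby, we can define $u$ on a graded complement of $X'_F$ so that it still commutes with $\rho$. This proves (a).

For (b), assume that $u$ is an equivariant isomorphism on all flats of rank greater than $\rk F$. Then $u\colon X'_F\to Y'_F$ is an isomorphism, and $u$ identifies the two limits over $K>F$ with one space $\Lambda$. The images of $X_F'$ and $Y_F'$ in $\Lambda$ coincide. Choose a graded $\Gamma_F$-stable complement $C$ to this image, and lift it equivariantly to $X_F$ and to $Y_F$. We obtain graded $\Gamma_F$-stable decompositions
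\[
X_F=X_F'\oplus C\oplus X'',\qquad Y_F=Y_F'\oplus C\oplus Y'',
\]
with $X''\subseteq X_F^\circ$ and $Y''\subseteq Y_F^\circ$. The hypothesis gives an equivariant isomorphism $X''\cong Y''$, which completes $u$ to an isomorphism at $F$. We do this for one flat in each orbit, and transport the result by $\Gamma$.
\end{proof}

\subsection{Flats and labeled matroids}\label{ssec:flats}

A \emph{symmetry} $E\to E'$ consists of a bijection $s$, elements $g_i\in G$ for $i\in E$, and an automorphism $\phi$ of $G$. It sends a function $f$ to the function $s(i)\mapsto\phi(f(i))g_i$. It therefore acts on flats, on labeled matroids, and on intersection cohomology.

Let $F\in\cL_E$ have function $f$, and let $T$ be a \emph{transversal} of $F$, that is, a set consisting of one element from each block. Every $J\in\cL_T$ is independent of $F$, and $J\mapsto J\vee F$ is an isomorphism $\cL_T\to[F,\hat1]$. As in \cite[Section~4]{FL2}, restriction is a degree-shifting bijection
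\begin{equation}\label{eq:restrict}
\{\N\in\cA(E):\fl(\N)\ge F\}\longrightarrow\cA(T),\qquad\N\longmapsto\N|T.
\end{equation}
Its inverse adds the zero set as loops. It also adds each $j$ in the block of $i\in T$ as a parallel copy of $i$, or as a loop if $i$ is one, with the label of $i$ multiplied on the right by $f(i)^{-1}f(j)$. If $T'$ is another transversal, the same elements $f(i)^{-1}f(j)$ define a symmetry $T\to T'$. This symmetry intertwines the two isomorphisms onto $[F,\hat1]$, and it carries $\N|T$ to $\N|T'$.

Finally, a simple quasi series-parallel matroid on $n\ge1$ elements has rank greater than $n/2$ \cite[Proposition~2.10]{FL1}.

\section{Series-parallel networks}

This section is not needed for Theorem~\ref{thm:basis}. A \emph{network} on a nonempty finite set $B$ is an expression which uses each element of $B$ once and is built with two commutative and associative operations, series composition $\circ$ and parallel composition $\parallel$. The elements of $B$ are its \emph{edges}. Its \emph{degree} is the number of occurrences of $\parallel$, so the only network of degree zero has all its edges in series.

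A network with at least two edges is either \emph{series} or \emph{parallel}, according to its outermost operation. A series network is uniquely a series composition of networks that are not series. We call these its \emph{branches}, and their edge sets form its \emph{root partition}. The same terms apply to parallel networks. Let $D(B)\subseteq U(B)$ be the span of the parallel networks.

Regard a partition $\pi\in\Pi_B$ as a set of blocks. Define $\gamma_\pi\colon U(\pi)\to U(B)$ by replacing each block with the parallel composition of its elements. A network is \emph{simple} if it is not in the image of $\gamma_\pi$ for any $\pi>\hat0$. Every network is $\gamma_\pi(\eta)$ for a unique $\pi$ and a unique simple $\eta$. Using series composition instead, we define \emph{cosimple} networks, with the analogous uniqueness property. A parallel network is cosimple exactly when its branches are. A series network is cosimple exactly when its branches are and at most one of them is a single edge.

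For $\sigma\in\Pi_B$, define
\[
\Delta_\sigma\colon U(B)\longrightarrow\bigotimes_{C\in\sigma}U(C)
\]
by sending a series composition of networks $\eta_C$ on the blocks $C\in\sigma$ to $\bigotimes\eta_C$, and every other network to zero. If $\pi\le\sigma$, we also regard $\sigma$ as a partition of the set $\pi$.

\begin{theorem}\label{thm:networks}
There is a unique family of degree-preserving maps $\rho_\pi\colon U(B)\to U(\pi)$, defined for all $B$ and $\pi\in\Pi_B$ and compatible with bijections, with the following properties.
\begin{enumerate}[\normalfont(N1)]
\item The groups $U(\pi)$, with the maps $\rho$ and $\gamma$, form a system on $\Pi_B$.
\item Let $\eta_1,\eta_2$ be networks on $B_1,B_2$, where $B=B_1\sqcup B_2$. If $\pi\le\{B_1,B_2\}$, then $\rho_\pi(\eta_1\parallel\eta_2)=\rho_{\pi|B_1}(\eta_1)\parallel\rho_{\pi|B_2}(\eta_2)$. Otherwise $\rho_\pi(\eta_1\parallel\eta_2)=0$.
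\item If $\pi\le\sigma$, then $\Delta_\sigma\rho_\pi=\big(\bigotimes_{C\in\sigma}\rho_{\pi|C}\big)\Delta_\sigma$.
\item The map $\rho_\pi$ sends the network of degree zero to the network of degree zero. If $\eta$ is a simple series network, then no cosimple parallel network occurs in $\rho_\pi(\eta)$.
\end{enumerate}
The resulting system is free and flabby over $\Z$.
\end{theorem}

The main point of the proof is that the maps $\rho$ are triangular with respect to series extension. Write $\operatorname{cos}(a)$ for the part of $a\in U(B)$ supported on cosimple networks.

\begin{lemma}\label{lem:triangular}
Suppose that maps satisfying {\normalfont(N1)--(N4)} exist on all sets of size at most $|B|$. Then $a\mapsto(\operatorname{cos}\rho_\pi a)_{\pi\in\Pi_B}$ defines isomorphisms
\[
U(B)\cong\bigoplus_\pi\operatorname{cos}U(\pi),\qquad D(B)\cong\bigoplus_\pi\operatorname{cos}D(\pi).
\]
Consequently, for every compatible family $(w_\pi)_{\pi>\hat0}$ with $w_\pi\in U(\pi)$, there is a unique $a\in U(B)$ with $\operatorname{cos}(a)=0$ and $\rho_\pi a=w_\pi$ for all $\pi>\hat0$. The same holds with $D$ in place of $U$.
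\end{lemma}

\begin{proof}
By (N2), the maps $\rho$ preserve $D$. We extend scalars to an arbitrary field and prove two claims by induction on $|B|$.
\begin{enumerate}[(1)]
\item If $a\notin D(B)$ and $\rho_\pi a\in D(\pi)$ for all $\pi>\hat0$, then a cosimple network which is not parallel occurs in $a$.
\item If $a\ne0$ and $\rho_\pi a=0$ for all $\pi>\hat0$, then $\operatorname{cos}(a)\ne0$.
\end{enumerate}
Both are clear for $|B|=1$, so let $|B|\ge2$.

For (1), let $\sigma$ be minimal among the root partitions of the series networks occurring in $a$. Then $\Delta_\sigma a$ is nonzero, and its terms correspond to the series networks in $a$ with root partition $\sigma$.

Suppose that $\sigma$ has two singleton blocks $\{i\}$ and $\{j\}$, and let $e$ be the atom joining them. The map $\rho_e\colon U(\{i,j\})\to\Z$ sends $i\circ j$ to $1$ and $i\parallel j$ to $0$, so it agrees with $\Delta_{\{i\},\{j\}}$. By (N3), we may therefore identify $\Delta_\sigma a$ with $\Delta_{\sigma\vee e}\rho_ea$. This vanishes because $\rho_ea\in D(e)$; when $\sigma\vee e$ has only one block, we have $|B|=2$ and $D(e)=0$. So $\sigma$ has at most one singleton block.

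By (N3), the tensor $\Delta_\sigma a$ is killed by applying any $\rho_\pi$ with $\pi>\hat0$ to any one factor. It thus lies in the tensor product of the common kernels of these maps. By (2) for the blocks of $\sigma$, the map $\bigotimes\operatorname{cos}$ is injective on that tensor product. Hence $a$ contains a series network with root partition $\sigma$ and cosimple branches, and this network is cosimple.

For (2), we may assume by (1) that $a\in D(B)$. Let $\sigma$ be maximal among the root partitions occurring in $a$. View the part of $a$ with root partition $\sigma$ as a nonzero element $a_\sigma\in\bigotimes_{C\in\sigma}U(C)/D(C)$. By (N2), applying $\rho_\pi$ to a parallel network can only refine its root partition. So, for $\hat0<\pi\le\sigma$, the part of $\rho_\pi a$ with root partition $\sigma$ is $(\bigotimes\rho_{\pi|C})a_\sigma$, and this must vanish. Thus $a_\sigma$ lies in the tensor product of the common kernels in $U(C)/D(C)$. By (1) for the blocks of $\sigma$, some parallel network in $a$ has cosimple branches. This proves (2).

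Now let $a\ne0$ be arbitrary, and take $\pi$ maximal with $\rho_\pi a\ne0$. By (2), $\operatorname{cos}\rho_\pi a\ne0$. Hence the two maps in the lemma are injective over every field. In each case the source and target have the same rank, because every network is a series extension of a unique cosimple network, and one is parallel exactly when the other is. So both maps are isomorphisms over $\Z$.

For the last statement, let $a$ be the element with $\operatorname{cos}(a)=0$ and $\operatorname{cos}\rho_\pi a=\operatorname{cos}w_\pi$ for all $\pi>\hat0$. Then $\rho_\pi a=w_\pi$, by the injectivity just proved for the set $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:networks}]
We induct on $|B|$. For each network $\eta$ on $B$, we must define a compatible family $(\rho_\pi\eta)_{\pi>\hat0}$. Each step below is forced by (N1)--(N4), which gives uniqueness and compatibility with bijections. It is enough to check (N3) when $\sigma=\{B_1,B_2\}$ has two blocks, since the general case follows by iterating on smaller sets.

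\smallskip
\emph{Networks that are not simple.} Let $\eta=\gamma_\tau\eta'$ with $\tau>\hat0$. As required by \eqref{eq:mackey}, set
\[
\rho_\pi\eta=\gamma_{\tau\vee\pi\to\pi}\,\rho_{\tau\to\tau\vee\pi}\,\eta'
\]
if $\tau$ and $\pi$ are independent, and $\rho_\pi\eta=0$ otherwise. A dependent pair of flats stays dependent when either flat is enlarged. Together with \eqref{eq:mackey} at $F=\tau$, this shows that the definition is unchanged when $\tau$ is replaced by the largest possible choice. Together with \eqref{eq:mackey} at $F=\pi$, it shows that the family is compatible.

To check (N3), take $\tau=e$ to be an atom. If $e$ joins $B_1$ to $B_2$, then $\eta$ and every term of $\rho_\pi\eta$ have two parallel edges on opposite sides of $\sigma$. Both sides of (N3) then vanish. If $e$ lies within $B_1$, then $\Delta_\sigma\gamma_e=(\gamma_e\otimes\id)\Delta_\sigma$. In this case (N3) follows from (N3) for $\eta'$ and \eqref{eq:mackey} on $B_1$.

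\smallskip
\emph{Parallel networks.} Define $\rho_\pi\eta$ by (N2). By (N2) on smaller sets, the result is obtained by applying $\rho$ to every branch if $\pi$ refines the root partition, and is zero otherwise. It is therefore independent of the factorization, and the family is compatible. Both sides of (N3) vanish.

If $\eta=\gamma_e\eta'$ is parallel and not simple, the two definitions agree. For $|B|=2$, both give zero. For $|B|>2$, we can write $\eta'=\eta_1\parallel\eta_2$ and $\eta=\gamma_e\eta_1\parallel\eta_2$. The agreement then follows from (N2) for $\eta'$ and \eqref{eq:mackey} on the edge set of $\gamma_e\eta_1$.

\smallskip
\emph{Simple series networks.} In degree zero the family is prescribed by (N4), and it satisfies (N3). So let $\eta$ have positive degree. We construct $a_\pi=\rho_\pi\eta$ by descending induction on $\pi>\hat0$. For each $\sigma\ge\pi$ with at least two blocks, put
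\[
z_\sigma=\Big(\bigotimes_{C\in\sigma}\rho_{\pi|C}\Big)\Delta_\sigma\eta.
\]
By (N3) on smaller sets, if $\pi\le\sigma'\le\sigma$, then $\bigotimes_{C\in\sigma}\Delta_{\sigma'|C}$ takes $z_\sigma$ to $z_{\sigma'}$. Let $u\in U(\pi)$ be the combination of series networks in which a network with root partition $\sigma$ and branches $\eta_C$ has the same coefficient as $\bigotimes\eta_C$ has in $z_\sigma$. By the preceding compatibility, $\Delta_\sigma u=z_\sigma$ for all such $\sigma$.

For $\pi'>\pi$, let $w_{\pi'}=\rho_{\pi\to\pi'}u-a_{\pi'}$. By (N3) for the set $\pi$ and the construction of $a_{\pi'}$, this element is killed by every $\Delta_\sigma$ with two blocks. Hence no series network occurs in it. As it has positive degree, it lies in $D(\pi')$. The family $(w_{\pi'})$ is compatible, and $|\pi|<|B|$. So Lemma~\ref{lem:triangular} gives a unique $w\in D(\pi)$ with $\operatorname{cos}(w)=0$ that restricts to it. Set $a_\pi=u-w$. This is the only choice that is compatible with the $a_{\pi'}$ and satisfies (N3) and (N4).

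\smallskip
This completes the induction. The system is free on the simple networks, and it is flabby by Lemma~\ref{lem:triangular}.
\end{proof}

\begin{example}
Let $\eta=(1\parallel(2\circ3))\circ4$, and let $\pi$ be the atom with block $h=\{2,3\}$. By (N4), the network $\eta$ restricts to zero on each partition with two blocks. Condition (N3) gives $u=(1\parallel h)\circ4$, which has nonzero restriction to $14|h$ and to $1|h4$. Subtracting the parallel correction, we get
\[
\rho_\pi\eta=(1\parallel h)\circ4\ -\ (1\circ4)\parallel h\ -\ 1\parallel(h\circ4).
\]
Substituting $2\parallel3$ for $h$ gives $y_\pi\eta$.
\end{example}

\section{Proof of Theorem~\ref{thm:basis}}

We begin by studying $\IH(E)$ as an $\H(A)$-module for $A\subseteq E$. Let $\hat1_A$ be the top element of $\cL_A\subseteq\cL_E$, and let $\mm_A$ be the ideal of elements of positive degree in $\H(A)$. For $K\in\cL_E$, the meet $K\wedge\hat1_A$ is the restriction of $K$ to $A$.

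\begin{lemma}\label{lem:rigid}
Let $A\subseteq E\cap E'$.
\begin{enumerate}[\normalfont(a)]
\item The system on $\cL_A$ defined by the $\H(A)$-module $\IH(E)$ is free and flabby.
\item Let $u\colon\IH(E)\to\IH(E')$ be $\H(A)$-linear and homogeneous of degree at most $-|E\setminus A|$. If $u$ vanishes on $y_{\hat1_A}\IH(E)$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\cL_A$, we have $K\ge F$ if and only if $K\wedge\hat1_A\ge F$. So \eqref{eq:adapted} shows that the system is free, and that the sets $\cB_K$ with $K\wedge\hat1_A=F$ give a basis of
\[
S_F=y_F\IH(E)/\mm_Ay_F\IH(E).
\]
The formula $(y_Fa,y_Fb)\mapsto\langle y_Fa,b\rangle$ defines a nondegenerate invariant pairing on $y_F\IH(E)$, matching degrees that add up to $|E|+\rk F$. Under it, the annihilator of $\mm_A$ in $y_F\IH(E)$ is dual to $S_F$. This gives \eqref{eq:flabby} and proves (a).

Suppose that $F$ has $m\ge1$ blocks as an element of $\cL_A$. A flat $K$ restricting to $F$ has $s\ge m$ blocks, and the elements of $\cB_K$ have degree less than $\rk K+s/2=|E|-s/2$. Thus $S_F$ lives in degrees less than $|E|-m/2$. By duality, the annihilator of $\mm_A$ lives in degrees greater than $\rk F+m/2=|A|-m/2$. The same holds for $E'$.

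If $u\ne0$, choose $F\in\cL_A$ maximal with $u(y_F\IH(E))\ne0$. Then $F\ne\hat1_A$. On $y_F\IH(E)$, the map $u$ factors through $S_F$ and takes values in the annihilator of $\mm_A$ in $y_F\IH(E')$. These values have degree less than $|A|-m/2$, so they vanish. This is a contradiction.
\end{proof}

By Lemmas~\ref{lem:rigid}(a) and~\ref{lem:extend}(a), there is a degree-preserving $\H(A)$-linear map $\kappa\colon\IH(A)\to\IH(E)$ fixing $y_{\hat1_A}$, and hence fixing $1$. It is unique by Lemma~\ref{lem:rigid}(b), so these maps are closed under composition. If $T$ is a transversal of $F$, then Theorem~\ref{thm:IH}(c),(d) shows that
\begin{equation}\label{eq:gysin}
y_F\kappa\colon\IH(T)\longrightarrow y_F\IH(E)
\end{equation}
is the unique homogeneous $\H(T)$-linear isomorphism sending $1$ to $y_F$. In particular, the isomorphisms attached to two transversals differ by the symmetry of Section~\ref{ssec:flats}.

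Say that an atom $e$ \emph{involves} $i$ if $e\notin\cL_{E\setminus i}$. In that case $E\setminus i$ is a transversal of $e$. We define
\[
p_{e,i}=y_e\kappa_i,\qquad\lambda_i=p_{b_i,i}=y_i\kappa_i,
\]
and we define $c_i\colon\IH(E)\to\IH(E\setminus i)$ by $\lambda_ic_i=y_i$, using \eqref{eq:gysin}. The maps $\kappa_i,\lambda_i,c_i,d_i$ are $\H(E\setminus i)$-linear, of degrees $0,1,0,-1$.

Let $V(E)$ be the vector space with basis $\cA(E)$, graded by corank. We use the same letters for the following maps between these spaces. The map $\kappa_i$ adds a coloop, and $p_{e,i}$ is the inverse of \eqref{eq:restrict} for $F=e$, so that $\lambda_i$ adds a loop. We set $c_i\N=\N/i$, except that $c_i\N=0$ if $i$ is a loop. We set $d_i\N=\N\setminus i$, except that $d_i\N=0$ if $i$ is a coloop.

\begin{lemma}\label{lem:relations}
The following relations hold both for $\IH$ and for $V$.
\begin{enumerate}[\normalfont(R1)]
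\item We have $c_i\kappa_i=d_ip_{e,i}=\id$ and $c_i\lambda_i=d_i\kappa_i=0$. If $e$ has the block $\{i,j\}$, then $c_ip_{e,i}=\lambda_jc_j$.
\item If $j\ne i$ and $e$ does not involve $i$, then each of $\kappa_i,\lambda_i,c_i,d_i$ commutes with each of $\kappa_j,p_{e,j},c_j,d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V$, these are standard properties of minors. We turn to $\IH$.

The identities $c_i\kappa_i=\id$ and $c_i\lambda_i=0$ follow from the definition of $c_i$ and from $y_i^2=0$. The endomorphism $d_ip_{e,i}$ has degree zero, so it is a scalar. The scalar is $\langle y_e,y_{\hat1_{E\setminus i}}\rangle=1$. The endomorphism $d_i\kappa_i$ has degree $-1$. It therefore kills $1$ and $y_{\hat1_{E\setminus i}}$, and so it vanishes by Lemma~\ref{lem:rigid}(b). If $e$ has the block $\{i,j\}$, then $y_iy_e=y_iy_j$. Hence $\lambda_ic_ip_{e,i}=y_iy_j\kappa_i=\lambda_iy_j$, and $c_ip_{e,i}=y_j=\lambda_jc_j$ because $\lambda_i$ is injective.

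For (R2), we have $\kappa_i\kappa_j=\kappa_j\kappa_i$ by uniqueness, and $d_id_j=d_jd_i$ by adjointness. Let $A=E\setminus\{i,j\}$. Both $d_i\kappa_j$ and $\kappa_jd_i$ are $\H(A)$-linear maps $\IH(A\cup i)\to\IH(A\cup j)$ of degree $-1$, and both send $1$ to $0$ and $y_i$ to $1$. The space $y_{\hat1_A}\IH(A\cup i)$ is spanned by $y_{\hat1_A}$ and $y_{\hat1_A}y_i$. So the two maps agree by Lemma~\ref{lem:rigid}(b).

An operator that commutes with $\kappa_j$ and $y_j$ also commutes with $\lambda_j$, and then with $c_j$, since $\lambda_jc_j=y_j$ and $\lambda_j$ is injective. Thus $\kappa_i$ and $d_i$ commute with all of $\kappa_j,\lambda_j,c_j,d_j$. Exchanging $i$ and $j$ and repeating the argument, so do $\lambda_i$ and $c_i$. The case of $p_{e,j}=y_e\kappa_j$ follows by $\H(E\setminus i)$-linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
We construct graded isomorphisms $\xi\colon V(E)\to\IH(E)$ that commute with symmetries and with all the operators above, and that satisfy (iv) and (v). Properties (ii) and (iii) then follow, using $y_i=\lambda_ic_i$. For $E=\emptyset$, send the empty matroid to $1$. Now let $n=|E|\ge1$, and assume that $\xi$ has been constructed on all smaller sets.

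Call $\N\in\cA(E)$ \emph{reducible} if it has a loop, a coloop, or a parallel pair. Let $W\subseteq V(E)$ be the span of the reducible matroids, and let $W_0\subseteq W$ be the span of those that are not simple.

\smallskip
\emph{Step 1: reducible matroids.} Let $\N$ be reducible, let $K=\fl(\N)$, and choose a transversal $T$ of $K$. Let $C\subsetneq E$ be the set of elements of $T$ that are not coloops of $\N|T$. Define
\begin{equation}\label{eq:reducible}
\xi_\N=y_K\,\kappa(\xi_{\N|C}).
\end{equation}
If $K=\hat0$, there is only one transversal. Otherwise $\xi_\N=y_K\kappa(\xi_{\N|T})$ by induction, and this does not depend on $T$, by the remark after \eqref{eq:gysin} and equivariance on smaller sets.

By induction, \eqref{eq:reducible} holds for all matroids on smaller sets. It follows that $\xi\kappa_i=\kappa_i\xi$. Next let $\hat0\ne F\le\fl(\N)$, and let $T$ now be a transversal of $F$. Then $y_{\fl(\N)}=y_Fy_{\fl(\N|T)}$, and a transversal of $\fl(\N|T)$ is also one of $\fl(\N)$. So $\xi_\N=y_F\kappa(\xi_{\N|T})$, which is the formula in (iv). In particular $\xi p_{e,i}=p_{e,i}\xi$.

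For $K\ne\hat0$, the classes $\xi_\N$ with $\fl(\N)=K$ are a valid choice of $\cB_K$, by \eqref{eq:gysin} and (v) on smaller sets. By \eqref{eq:adapted}, we get an isomorphism
\begin{equation}\label{eq:W0}
\xi\colon W_0\xrightarrow{\ \sim\ }\mm\IH(E).
\end{equation}

\smallskip
\emph{Step 2: on $W$, the map $\xi$ commutes with $c_i$ and $d_i$.} A reducible matroid has the form $\kappa_j\N'$ or $p_{e,j}\N'$. If $e$ involves $i$, we may choose the second expression with $j=i$. When $j=i$, use (R1) on both sides. When $j\ne i$, use (R2) on both sides. In either case the claim reduces to Step~1 and the induction hypothesis.

\smallskip
\emph{Step 3: the map $\xi$ is injective on $W$.} On both $V(E)$ and $\IH(E)$, put
\[
\varepsilon_i=\id-\lambda_id_i-\kappa_ic_i,\qquad\varepsilon=\prod_{i\in E}\varepsilon_i.
\]
By Lemma~\ref{lem:relations}, the $\varepsilon_i$ are commuting idempotents, and $\varepsilon$ is a projection onto the common kernel of all $c_i$ and $d_i$. Its kernel is the sum of the images of all $\lambda_i$ and $\kappa_i$.

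Each $\varepsilon_i$ preserves $W_0$. Indeed, $\lambda_i$ creates a loop, and contracting a non-loop in a matroid that is not simple gives a matroid that is not simple. Since $\varepsilon$ kills every matroid with a coloop, we get $\varepsilon W\subseteq W_0$. Suppose that $w\in W$ and $\xi(w)=0$. By Step~2 and induction, $c_iw=d_iw=0$ for all $i$. So $w=\varepsilon w\in W_0$, and $w=0$ by \eqref{eq:W0}.

\smallskip
\emph{Step 4: the remaining matroids.} In degrees $k\ge n/2$, there are no simple matroids and the stalk vanishes. In these degrees \eqref{eq:W0} is already the required isomorphism. Fix $k<n/2$, and restrict all spaces to degree $k$. By Theorem~\ref{thm:IH}(b), matroid duality gives an isomorphism
\[
\psi\colon V^k(E)\longrightarrow\IH^k(E),\qquad\psi(\N)=(\ell^{n-2k})^{-1}\xi_{\N^*}.
\]
It need not agree with $\xi$ on $W$. We cancel $W$ from it by a Schur complement, which serves as a linear version of the involution principle of Garsia and Milne \cite{GM}.

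Let $R$ be the span of the elements $\varepsilon\N$ with $\N$ not reducible. Since $\N-\varepsilon\N\in W$, we have $V^k(E)=W\oplus R$. By induction and Step~1, the kernel of $\varepsilon$ on $\IH^k(E)$ lies in $\xi(W)$. Theorem~\ref{thm:IH}(b) and the Lefschetz decomposition give a positive definite form on $\IH^k(E)$. Let $R'$ be the orthogonal complement of $\xi(W)\cap\varepsilon\IH^k(E)$ in $\varepsilon\IH^k(E)$. Then $\IH^k(E)=\xi(W)\oplus R'$.

Write $\psi$ in blocks with respect to these decompositions, and consider
\[
\psi_t=\begin{pmatrix}\psi_{11}-t\,\xi|_W&\psi_{12}\\\psi_{21}&\psi_{22}\end{pmatrix}\colon\ W\oplus R\longrightarrow\xi(W)\oplus R'.
\]
The map $\psi_t$ is invertible at $t=0$, and its upper left block is invertible for large $t$ by Step~3. Hence both are invertible for all but finitely many $t$. Take the least positive integer $t$ for which they are. Then
\[
\Theta=\psi_{22}-\psi_{21}(\psi_{11}-t\,\xi|_W)^{-1}\psi_{12}\colon\ R\longrightarrow R'
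\]
is an isomorphism. We extend $\xi$ to an isomorphism on $V^k(E)$ by using $\Theta$ on $R$. Explicitly, if $\N$ is not reducible, then
\begin{equation}\label{eq:irreducible}
\xi_\N=\xi(\N-\varepsilon\N)+\Theta(\varepsilon\N).
\end{equation}

All $c_i$ and $d_i$ vanish on $R$ and on $R'$, so $\xi$ still commutes with them. Every ingredient of the construction is preserved by symmetries, which gives (i). Property (v) follows from \eqref{eq:W0}, and the basis statement in (iv) follows from \eqref{eq:restrict} and \eqref{eq:gysin}. Finally, $\xi_\N=y_F$ when $\fl(\N)=F$ and $\N|T$ consists of coloops.
\end{proof}

\begin{example}
Let $G$ be trivial and $E=[3]$, so that $\cL_E$ is the lattice of flats of $\K_4$. Of the sixteen matroids in $\cA(E)$, fifteen are reducible, and their classes are the fifteen elements $y_F$. The remaining one is $\mathsf U_{2,3}$. Write $y_{ij}$ for the class of the atom with block $\{i,j\}$. Then \eqref{eq:irreducible} reads
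\[
\xi_{\mathsf U_{2,3}}=y_{12}+y_{13}+y_{23}-y_1-y_2-y_3+z,
\]
where $z$ spans the line $\varepsilon\IH^1(E)$. Multiplying by $y_1$ gives $y_1y_{23}$. This is the class of the matroid in which $1$ is a loop and $2,3$ are parallel, as (ii) predicts.
\end{example}

\section{Proof of Theorem~\ref{thm:module}}

A network $\eta$ on $B$ can be drawn as a graph with two terminals. Joining the terminals by a new edge $x$ produces a connected series-parallel matroid on $B\cup x$, of corank $\deg\eta+1$. Every such matroid comes from exactly one network. This follows from the uniqueness of the decomposition of a connected matroid into $2$-sums \cite[Section~8.3]{Oxley}, and it is the correspondence behind \cite[Proposition~2.3]{FL1}. The network $\eta$ lies in the image of $\gamma_\pi$ exactly when each block of $\pi$ lies in a parallel class of the matroid.

\begin{proof}[Proof of Theorem~\ref{thm:module}]
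Let $\Gamma$ be the group of symmetries of $E$. It acts on $E\cup x$ by fixing $x$, with $g_x=1$. Let $Y$ be the system on $\cL_E$ defined by $\IH(E\cup x)$. It is free and flabby by Lemma~\ref{lem:rigid}(a).

For each pair $(B,f)$ with associated flat $K$, take the tensor product of the system of $\IH(E\setminus B)$ with the system of Theorem~\ref{thm:networks}. This is a system on $[\hat0,K]\cong\cL_{E\setminus B}\times\Pi_B$, and its extension by zero is a system on $\cL_E$. It is free on the tensor products of the generators. Its common kernels are the tensor products of those of the two factors, so it is flabby by \eqref{eq:flabby}. Shift each of these systems by $[-1]$, and let $X$ be their direct sum with the systems of $\IH(E)$ and $\IH(E)[-1]$. Then $X$ is free and flabby, $\Gamma$ acts on it, and $X_{\hat0}$ is the right side of the asserted isomorphism.

Let $\N\in\cA(E\cup x)$. If $x$ is a coloop or a loop, associate to $\N$ the class $\xi_{\N|E}$ in the first or second summand of $X_{\hat0}$. Otherwise, let $B\cup x$ be the component of $x$, with network $\eta$. Normalize its labeling so that $x$ has label $1$, and let $f$ be the restriction of this labeling to $B$. Associate to $\N$ the element $\xi_{\N|(E\setminus B)}\otimes\eta$ of the summand indexed by $(B,f)$. By Theorem~\ref{thm:basis}, this gives a basis of $X_{\hat0}$, indexed equivariantly by $\cA(E\cup x)$ and graded by corank.

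Fix $F\in\cL_E$. In the last case above, the condition $\fl(\N)\ge F$ holds exactly when $F\le K$ and, writing $F=(F_1,\pi)$, we have $\fl(\N|(E\setminus B))\ge F_1$ and $\eta\in\gamma_\pi U(\pi)$. In the first two cases it holds exactly when $\fl(\N|E)\ge F$. So $\gamma$ identifies $X_F$ with the span of the basis elements indexed by $\{\N:\fl(\N)\ge F\}$. By Theorem~\ref{thm:basis}(i),(iv), the same set indexes a permutation basis of $Y_F$, with the same degrees. Thus $X_F\cong Y_F$ as graded $\Gamma_F$-representations, and Lemma~\ref{lem:extend}(b) finishes the proof.
\end{proof}

\section{Final Remarks}

\subsection{Braid matroids}

For trivial $G$, the basis of Theorem~\ref{thm:basis} is equivariant only for the stabilizer of a vertex of the complete graph. Networks give a model that carries the full symmetric group and the action of every atom.

Define graded subspaces $I(B)\subseteq U(B)\otimes\QQ$ recursively, starting with $I(B)=\QQ$ for $|B|=1$. For $|B|=m\ge2$, let $I^k(B)$ be the degree $k$ part of
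\[
\sum_{\pi>\hat0}\gamma_\pi I(\pi)\quad\text{if }2k\ge m-1,\qquad\quad\bigcap_{\pi>\hat0}\rho_\pi^{-1}I(\pi)\quad\text{if }2k<m-1.
\]

\begin{proposition}
The space $I([n])$ is a direct summand of the $\H(\K_n)$-module $U([n])\otimes\QQ$, and it is $\mathfrak S_n$-equivariantly isomorphic to $\IH(\K_n)$.
\end{proposition}

\begin{proof}
Let $X$ be the system of $\IH(\K_n)$ on $\Pi_{[n]}$. Lemma~\ref{lem:extend}(a) gives morphisms $X\to U\otimes\QQ\to X$ that are the identity at $\hat1$. Their composite is the identity by Theorem~\ref{thm:IH}(c).

We show by descending induction that the image of $X_\pi$ is $I(\pi)$. Let $\pi$ have $m\ge2$ blocks. In degrees with $2k\ge m-1$, the space $X_\pi$ is spanned by the images of the maps $\gamma$, as required. A simple network with $m$ edges has degree at most $(m-1)/2$, by the rank bound in Section~\ref{ssec:flats}. Exchanging the two compositions, a cosimple one has degree at least $(m-1)/2$. So, by Lemma~\ref{lem:triangular}, an element of $U(\pi)$ of smaller degree is determined by its restrictions. In these degrees the claim follows because $X$ is flabby.

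The subspace $I([n])$ is stable under $\mathfrak S_n$, which fixes its degree zero part. Equivariance therefore follows from Theorem~\ref{thm:IH}(c).
\end{proof}

\subsection{The remaining structure constants}\label{ssec:remaining}

Theorem~\ref{thm:module} does not describe the atoms that involve $x$, and its isomorphism is not unique. The unimodularity behind Theorem~\ref{thm:networks} does not persist when all atoms act. Already for $\Q_2(G)$, the intersection matrix of the $q+2$ atoms has zeros on the diagonal and ones elsewhere, so its determinant is $\pm(q+1)$. On the other side, the classes \eqref{eq:irreducible} are defined through the inverse of a Lefschetz map, and we have no combinatorial rule for multiplying them by a general atom.

\begin{problem}
Find a basis satisfying properties (i)--(v) of Theorem~\ref{thm:basis} in which the action of every atom is given by a combinatorial formula.
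\end{problem}

\begin{thebibliography}{BHMPW2}

\bibitem[BHMPW1]{BHMPW}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, J. Amer. Math. Soc., to appear, arXiv:2010.06088.

\bibitem[BHMPW2]{parity}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem[Dow]{Dowling}
T.~A. Dowling, \emph{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B \textbf{14} (1973), 61--86.

\bibitem[EPW]{EPW}
B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016), 36--70.

\bibitem[FL1]{FL1}
L.~Ferroni and M.~Larson, \emph{Kazhdan--Lusztig polynomials of braid matroids}, Comm. Amer. Math. Soc. \textbf{4} (2024), 64--79.

\bibitem[FL2]{FL2}
L.~Ferroni and M.~Larson, \emph{Kazhdan--Lusztig polynomials of Dowling geometries}, arXiv:2605.04043.

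\bibitem[GM]{GM}
A.~M. Garsia and S.~C. Milne, \emph{A Rogers--Ramanujan bijection}, J. Combin. Theory Ser. A \textbf{31} (1981), 289--339.

\bibitem[Oxl]{Oxley}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[PXY]{PXY}
N.~Proudfoot, Y.~Xu, and B.~Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. \textbf{25} (2018), Paper 1.26.

\end{thebibliography}

\end{document}
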